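\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\w}{\mathrm w}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Dirac cones and density of states]{Dirac cones and density of
states for discrete magnetic Schr\"odinger operators: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
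Becker and Han proved that the magnetic Laplacian on the honeycomb
lattice has Dirac cones at energy zero for every rational flux. We give
a half-page proof that uses only linear algebra. By Cramer's rule, the
middle dispersion surfaces are rescaled zero-field surfaces divided by
a positive Lipschitz function. We then derive their expansion of the
density of states, the gaps between Landau bands and the Hall
conductivity, without a Grushin problem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article concerns the nearest-neighbour operators with constant
magnetic flux $\phi$ per face on the honeycomb and square lattices. In
a Landau gauge they are
\begin{equation}\label{eq:H}
H^\phi_{\rm hex}=\frac13\begin{pmatrix}0&1+U_1+U_2\\
1+U_1^*+U_2^*&0\end{pmatrix},\qquad
H^\phi_{\rm sq}=\frac{U_1+U_2+U_1^*+U_2^*}{4},
\end{equation}
where $U_1,U_2$ are the magnetic shifts on $\ell^2(\ZZ^2)$ defined in
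Section \ref{s:lattices}.

For $\phi=0$ the dispersion surfaces of $H^\phi_{\rm hex}$ are
$\pm\frac13|1+e^{ik_1}+e^{ik_2}|$, and their conical points can be read
off from this formula \cite{W}. For $\phi=2\pi p/q$ there are $2q$
surfaces. The touching of the middle two is well documented in physics,
see \cite{ESKH,RP,DKM,GC} and the references there. In particular,
Esaki, Sato, Kohmoto and Halperin \cite[(16)--(18)]{ESKH} locate the
zero modes by computing the determinant of the off-diagonal block of
the Floquet matrix. For $p=1$, Das, Kaul and Murthy \cite{DKM} obtain
the touchings from symmetry and argue that they are generically linear.

Becker and Han \cite[Theorem 1]{BH} proved that the touchings are
conical for every rational flux. Their analysis near rational flux
rests on this theorem, and our main purpose is to give a simpler proof
of it.

\begin{theo}[Dirac cones]\label{t:dirac}
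Let $\phi=2\pi p/q$ with $q\ge1$ and $\gcd(p,q)=1$, and let
$E_1(k)\le\dots\le E_{2q}(k)$ be the Floquet eigenvalues of
$H^\phi_{\rm hex}$. Zero is a Floquet eigenvalue exactly on the set
\[
\mathcal D=\left\{k\in\RR^2:\ qk+(q-1)(\pi,\pi)\in
\pm\left(\tfrac{2\pi}3,-\tfrac{2\pi}3\right)+2\pi\ZZ^2\right\}.
\]
At each $\tilde k\in\mathcal D$ it has multiplicity two, and there is
$c>0$ such that
\begin{equation}\label{eq:cone}
E_{q+1}(\tilde k+\kappa)=-E_q(\tilde k+\kappa)
=c\,|\kappa|_*+\OO(|\kappa|^2),\qquad
|\kappa|_*^2:=\kappa_1^2-\kappa_1\kappa_2+\kappa_2^2 .
\end{equation}
\end{theo}

The norm $|\cdot|_*$ is a multiple of the Euclidean length of the
physical momentum, so the cones are circular.

The proof in \cite{BH} squares the Floquet matrix and imports two
results of Helffer, Kerdelhu\'e and Royo-Letelier \cite{HKR}: a Chambers
formula for the characteristic polynomial, and the fact that the bands
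do not overlap and touch at zero. It then differentiates the Chambers
formula twice to find the Hessian of the lowest eigenvalue. One could
also start from the Chambers formula in \cite{ESKH}, prove that zero is
a simple root of the polynomial occurring there, and invert that
polynomial locally.

From this earlier work we keep only the determinant of the off-diagonal
block $A(k)$, which we recompute in one line. What we add is the
observation that
\[
E_{q+1}(k)=\frac{|\det A(k)|}{3\,\|\adj A(k)\|},\qquad \|\adj A(k)\|\ge1 .
\]
The numerator is the zero-field dispersion relation in rescaled
variables. Thus no characteristic polynomial, band theory or
differentiation of eigenvalues is needed.

We also shorten the passage from the cones to the density of states
(DOS). Theorem \ref{t:dos} gives the expansions of
\cite[Theorems 3 and 4]{BH}, with a corrected variance term, and
Proposition \ref{p:hall} gives the Hall conductivity. The Grushin
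problem of \cite{BZ,BH} is replaced by one commutator estimate, and the
spectral gaps are deduced from the trace formula. This part uses general
results of semiclassical analysis and gap labelling, which we state.
Becker and Han obtain dynamical delocalization as a corollary, by the
method of \cite{GKS}. We do not reprove that deduction.

Section \ref{s:lattices} sets up the Floquet matrix, and Section
\ref{s:dirac} contains the whole proof of Theorem \ref{t:dirac}. The DOS
expansion is stated in Section \ref{s:dos}, applied to the Hall effect
in Section \ref{s:hall}, and proved in Section \ref{s:proofs}.

\smallsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms,
$\Sigma(T)$ for the spectrum, and $\adj A$ for the adjugate matrix,
which is $1$ in dimension one. The class $\mathcal S$ consists of smooth,
possibly matrix-valued, symbols on $\RR^2$ that are bounded with all
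derivatives, uniformly in $h$. The $h$-Weyl quantization of $a$ is
$a^\w$. Theorem numbers in \cite{BH} refer to the arXiv version.

\section{Lattices and Floquet matrices}\label{s:lattices}

On $\ell^2(\ZZ^2)$ let
\[
(U_1u)(\gamma)=e^{i\phi\gamma_2}u(\gamma_1+1,\gamma_2),\qquad
(U_2u)(\gamma)=u(\gamma_1,\gamma_2+1),
\]
so that $U_2U_1=e^{i\phi}U_1U_2$. The fundamental cell $W$ has one
vertex on the square lattice and two on the honeycomb lattice. On a
planar lattice the fluxes through the faces determine the hopping phases
up to conjugation by a unitary multiplication operator. So \eqref{eq:H}
gives the operators of \cite{BH} in a different gauge.

Let $\phi=2\pi p/q$ in lowest terms and $\zeta=e^{i\phi}$. On Bloch
waves $u(\gamma)=e^{ik\cdot\gamma}v_{\gamma_2}$, with $v$ indexed by
$\ZZ/q\ZZ$, the shifts act as $e^{ik_1}J$ and $e^{ik_2}K$, where
$(Jv)_j=\zeta^jv_j$ and $(Kv)_j=v_{j+1}$. Hence the Floquet matrix of
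$H^\phi_{\rm hex}$ is, as in \cite{BH},
\[
M(k)=\frac13\begin{pmatrix}0&A(k)\\A(k)^*&0\end{pmatrix},\qquad
A(k)=I+e^{ik_1}J+e^{ik_2}K .
\]
The honeycomb lattice has basis vectors
$b_1=(\frac32,\frac{\sqrt3}2)$ and $b_2=(0,\sqrt3)$. A Cartesian
momentum $\eta$ has coordinates $\kappa_j=\eta\cdot b_j$, and then
$|\kappa|_*=\frac32|\eta|$.

\section{Dirac points at rational flux}\label{s:dirac}

\begin{proof}[Proof of Theorem \ref{t:dirac}]
With $d_j=1+e^{ik_1}\zeta^j$ and $\beta=e^{ik_2}$ we have
\[
A(k)=\begin{pmatrix}d_0&\beta&&\\&d_1&\ddots&\\&&\ddots&\beta\\
\beta&&&d_{q-1}\end{pmatrix},
\]
to be read as $d_0+\beta$ if $q=1$. Only the diagonal and the cycle of
$\beta$'s contribute to the determinant. Since $\zeta^j$ runs through all
$q$-th roots of unity,
\begin{equation}\label{eq:det}
\det A(k)=\prod_{j=0}^{q-1}d_j+(-1)^{q-1}\beta^q
=1+e^{i\theta_1}+e^{i\theta_2},\qquad \theta_l:=qk_l+(q-1)\pi .
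\end{equation}
Three unit vectors sum to zero exactly when they make angles $2\pi/3$
with one another. So $\det A$ vanishes exactly on $\mathcal D$, and for
$\tilde k\in\mathcal D$ Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\det A(\tilde k+\kappa)|
=q\left|e^{2\pi i/3}\kappa_1+e^{-2\pi i/3}\kappa_2\right|+\OO(|\kappa|^2)
=q|\kappa|_*+\OO(|\kappa|^2).
\end{equation}

Deleting the first column and last row of $A(k)$ leaves a triangular
matrix with $\beta$ on the diagonal. This minor has modulus one. Hence
$\|\adj A(k)\|\ge1$ for all $k$, and $A(\tilde k)$ has rank $q-1$, so
that $\dim\ker M(\tilde k)=2$.

The eigenvalues of $3M$ are the singular values of $A$ and their
negatives. For invertible $A$ the least singular value is
$\|A^{-1}\|^{-1}$, so Cramer's rule gives
\begin{equation}\label{eq:cramer}
E_{q+1}(k)=-E_q(k)=\frac{|\det A(k)|}{3\,\|\adj A(k)\|}.
\end{equation}
This also holds on $\mathcal D$, where all three terms vanish. The entries
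of $\adj A$ are trigonometric polynomials and its norm is at least one,
so $1/\|\adj A\|$ is Lipschitz. Inserting \eqref{eq:taylor} into
\eqref{eq:cramer} proves \eqref{eq:cone}, with
$c=q/(3\|\adj A(\tilde k)\|)$.
\end{proof}

\begin{rem}[Fermi velocity]\label{r:vF}
The norm of $\adj A$ is the product of the $q-1$ largest singular values
of $A$. Therefore
\[
v_F:=3^{1/4}c=\frac{q}{3^{3/4}\prod_{j=q+2}^{2q}3E_j(\tilde k)},
\]
which is the Fermi velocity found in \cite{BH}.
\end{rem}

\section{Semiclassical expansion of the density of states}\label{s:dos}

We treat both lattices at once. Throughout, $p,q$ are fixed, $h>0$ is
small, $\phi=2\pi p/q+h$, and $H$ is one of the operators \eqref{eq:H}.
We regard $k=(x,\xi)$ as a phase space variable and use the following
data.
\[
\begin{array}{l|c|c}
&\text{honeycomb}&\text{square }(p=0,\ q=1)\\ \hline
\text{symbol }a&M&\frac12(\cos x+\cos\xi)\\
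\text{energy }E_*&0&-1\\
\text{well }\tilde k&\text{a point of }\mathcal D&(\pi,\pi)\\
\text{function }\nu\text{ near }\tilde k&E_{q+1}^2&a+1\\
\text{Landau levels }z_n&\sgn(n)\sqrt{s_{|n|}},\ n\in\ZZ,\ s_0=0
&s_n-1,\ n\ge1
\end{array}
\]
The top of the spectrum of $H_{\rm sq}^\phi$ reduces to the bottom,
because conjugation by $(-1)^{\gamma_1+\gamma_2}$ changes the sign of
this operator.

Let $V$ be a bounded i.i.d.\ potential. Define the DOS per vertex by
\[
\int f\,d\rho_\lambda=\frac1{|W|}\sum_{r\in W}
\EE\langle\delta_r,f(H+\lambda V)\delta_r\rangle,\qquad \rho:=\rho_0 .
\]
By the ergodic theorem, the regularized trace of \cite{BH} is almost
surely this integral times the number of vertices per unit area.

\begin{theo}[Expansion of the DOS]\label{t:dos}
Put $m=qh/2\pi$. There is $\delta>0$ such that the following holds in
$I=(E_*-\delta,E_*+\delta)$ for small $h$, uniformly in $n$.

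\emph{(a)} The Landau levels are given by a Bohr--Sommerfeld condition
\begin{equation}\label{eq:BS}
F(s_n,h)=nh+\OO(h^\infty),\qquad F\sim\sum_{j\ge0}h^jF_j,\qquad
F_0(s)=\frac1{2\pi}\int_{\nu\le s}dx\,d\xi ,
\end{equation}
with smooth $F_j$, the integral being taken over the single well at
$\tilde k$. On the square lattice $F_1=\frac12$. On the honeycomb
lattice $F_1$ is given by \eqref{eq:F1} and vanishes if $q=1$, all
$F_j(0)$ vanish, and
$z_n=\sgn(n)v_F\sqrt{|n|h}\,(1+\OO(|n|h))$.

\emph{(b)} The set $\Sigma(H)\cap I$ is covered by Landau bands
$B_n=[z_n-\epsilon,z_n+\epsilon]$ with $\epsilon=\OO(h^\infty)$. They
are at least $h/C$ apart, and $\rho(B_n)=m+\OO(h^\infty)$. For
$\alpha>0$ and $f\in C_c^\alpha(I)$,
\begin{equation}\label{eq:TF}
\int f\,d\rho=m\sum_nf(z_n)+\OO(\|f\|_{C^\alpha}h^\infty).
\end{equation}

\emph{(c)} Let $g_n=\int_{\RR\setminus B_n}(z_n-E)^{-1}d\rho(E)$. For
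small $\lambda\ge0$ and $f\in C_c^4(I)$,
\begin{equation}\label{eq:random}
\begin{split}
\int f\,d\rho_\lambda={}&m\sum_nf(z_n+\lambda\EE V)
+\lambda^2\Var(V)\,m\sum_n\left(\tfrac m2f''(z_n)+g_nf'(z_n)\right)\\
&+\OO\left(\|f\|_{C^4}(\lambda^3+h^\infty)\right).
\end{split}
\end{equation}
\end{theo}

\begin{rem}
In \cite[Theorem 3]{BH} the term $\lambda^2\Var(V)f''(z_n)$ is printed
with a negative coefficient of order $h$. This needs correcting. Take
$\EE V=0$, $\lambda=h^5$, and let $f$ be $(E-z_1)^2$ times a nonnegative
cutoff at scale $h$ that isolates $z_1$. The printed formula would then
make $\int f\,d\rho_\lambda$ negative.
\end{rem}

\section{Quantum Hall effect}\label{s:hall}

Let $N=|W|\rho_\lambda((-\infty,\mu])$ be the number of states per cell
below the Fermi energy $\mu$. Following \cite{BH}, we define the Hall
conductivity in a gap by St\v reda's formula $c_H=\partial_\phi N$. We
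use the standard gap labelling theorem for $\lambda=0$
\cite{Be,BES,ST}: the set of $(\mu,\phi)$ with $\mu\notin\Sigma(H^\phi)$
is open, and $2\pi\partial_\phi N$ is a constant integer on each of its
components.

\begin{prop}[Hall conductivity]\label{p:hall}
Let $h$ be small and let $B_n,B_{n+1}\subset I$. If $\mu$ lies between
these bands, at distance greater than $\lambda\|V\|_\infty$ from both,
then $2\pi c_H=(2n+1)q$ on the honeycomb lattice and $2\pi c_H=n$ on the
square lattice.
\end{prop}

\begin{proof}
As the disorder is switched on, the Fermi projection $\Pi$ varies
smoothly, with $\dot\Pi=\Pi\dot\Pi(1-\Pi)+(1-\Pi)\dot\Pi\Pi$. The
averaged trace per cell is cyclic, so $N$ does not change. The same holds
for nearby fluxes. We may thus take $\lambda=0$, and then move $\mu$ to
the middle of the gap.

Let $h\le h'\le h+h^3$. The indices in question are $\OO(1/h)$, so
\eqref{eq:BS} gives $s_j(h')-s_j(h)=\OO(h^2)$. As $s_j\ge h/C$ for
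$j\ge1$, the levels move by $\OO(h^{3/2})$, and $\mu$ stays in the same
gap. Write $\ell$ for the asserted value of $2\pi c_H$. The measure
$\rho$ is even on the honeycomb lattice and supported in $[-1,1]$ on the
square lattice. Counting bands with Theorem \ref{t:dos}(b) therefore gives
\[
N(h')=|W|-1+\frac{\ell h'}{2\pi}+\OO(h^\infty).
\]
Since $N$ is affine on $[h,h+h^3]$, a difference quotient yields
$2\pi c_H=\ell+\OO(h^\infty)$. Both $2\pi c_H$ and $\ell$ are integers,
so they are equal.
\end{proof}

\section{Proof of the expansion}\label{s:proofs}

Besides the Weyl calculus \cite[Ch.~7--9]{DS}, we use three general
results.

\smallsection{Ellipticity}
Let $a\in\mathcal S$ be Hermitian and independent of $h$, and let
$g\in C_c^\infty(\RR)$. Let $b\in\mathcal S$ be supported in a fixed set
on which the eigenvalues of $a$ keep a positive distance from $\supp g$.
Then $b^\w g(a^\w)$ and $g(a^\w)b^\w$ are $\OO(h^\infty)$ in norm, and in
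trace norm if that set is compact. Indeed, the elliptic parametrix gives
$b^\w=B(z)(a^\w-z)+\OO(h^\infty)$ with $B$ holomorphic near $\supp g$,
and $B$ contributes nothing to the Helffer--Sj\"ostrand formula
\cite[Ch.~8]{DS}.

\smallsection{The Bohr--Sommerfeld rule}
Let $Z\sim\sum h^jZ_j$ be a Hermitian symbol in $\mathcal S$. Suppose a
unitary symbol in $\mathcal S$ conjugates $Z_0$ to $\diag(\nu,Z')$, with
$\nu$ scalar and $Z'-\nu$ uniformly positive. Suppose that $\nu\ge0$ has a
single zero, that this minimum is nondegenerate, and that
$\liminf_{|k|\to\infty}\nu>0$. Modulo $\OO(h^\infty)$, a unitary
conjugation splits off from $Z^\w$ a scalar block with symbol
$\nu+h\nu_1+\cdots$ \cite[Prop.~3.1.1, Cor.~3.1.2]{HS}. For scalar $Z$
one has $\nu_1=Z_1$. By \cite{HR,CdV}, the spectrum of $Z^\w$ below some
fixed $s_*>0$ consists of simple eigenvalues $s_1<s_2<\cdots$ satisfying
\eqref{eq:BS}, with $F_0'>0$ on $[0,s_*]$ and
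\begin{equation}\label{eq:F1}
F_1(s)=\frac12-\frac1{2\pi}\frac d{ds}\int_{\nu\le s}\nu_1\,dx\,d\xi .
\end{equation}

\smallsection{The index formula}
Let $b$ be a square matrix symbol with
$\partial^\alpha b=\OO((1+|k|)^{-|\alpha|})$ and with bounded inverse
outside a disc. Then $b^\w$ is Fredholm. Up to a sign convention, its
index is the winding number of $\det b$ on a large circle
\cite[Theorem 19.3.1]{Ho}.

\smallskip
The representation of $H$ by $a^\w$ and the use of a one-well operator
come from Helffer and Sj\"ostrand \cite{HS}. Finding the honeycomb levels
by squaring follows \cite{BZ,BH}. Steps 3 and 4 below replace the
Grushin problem and the resolvent comparison of those two papers.

\begin{proof}[Proof of Theorem \ref{t:dos}]
We decrease $\delta$ finitely many times, so that each conclusion is
available on a slightly larger interval than the next one requires.

\smallsection{Step 1: Landau levels}
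Fix a small $r>0$ and a smooth nondecreasing function $\vartheta$ with
$\vartheta(t)=t$ for $t\le r$ and $\vartheta(t)=2r$ for $t\ge3r$. Put
\[
\psi(\tilde k+\kappa)=\tilde k+\vartheta(|\kappa|)\kappa/|\kappa|,\qquad
a_0=a\circ\psi,\qquad P=a^\w,\qquad P_0=a_0^\w .
\]
The symbol $a_0$ agrees with $a$ near $\tilde k$ and has no other well.
We define the $z_n$ to be the eigenvalues of $P_0$ near $E_*$. On the
square lattice, (a) is the Bohr--Sommerfeld rule for $P_0+1$.

On the honeycomb lattice, $P_0$ has off-diagonal blocks
$D=\frac13(A\circ\psi)^\w$ and $D^*$. By Theorem \ref{t:dirac}, the
lowest eigenvalue $\nu$ of $A^*A/9$ and of $AA^*/9$ is simple near
$\tilde k$, and $\nu=c^2|\kappa|_*^2+\OO(|\kappa|^3)$. So for small $r$
the rule applies to both $D^*D$ and $DD^*$. In particular their kernels
have dimension at most one. By \eqref{eq:taylor} the differential of
$\det A:\RR^2\to\CC$ is invertible at $\tilde k$, so $D$ has index
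$\pm1$. Thus one of the two operators has positive eigenvalues
$s_1<s_2<\cdots$, and the other has eigenvalues $0<s_1<s_2<\cdots$. It
follows that $P_0$ has the simple eigenvalues $0$ and $\pm\sqrt{s_n}$.

Let $F$ and $\widetilde F$ be the Bohr--Sommerfeld functions of the first
and second operator. Modulo $\OO(h^\infty)$,
\[
\widetilde F(0,h)=h,\qquad \widetilde F(s_n,h)-h=nh=F(s_n,h).
\]
The $s_n$ become dense in $[0,s_*]$ as $h\to0$. By induction on the
order, $\widetilde F-h$ and $F$ have the same coefficients there. Hence
$F_j(0)=0$ for all $j$. If $q=1$, the two operators are scalar with
opposite subprincipal symbols. Then $F_1+\widetilde F_1=1$ by
\eqref{eq:F1}, and $\widetilde F_1=F_1+1$ forces $F_1=0$. Finally, the
ellipse $|\kappa|_*\le1$ has area $2\pi/\sqrt3$, so
$F(s,h)=s(v_F^{-2}+\OO(s+h))+\OO(h^\infty)$. This proves (a).

On both lattices, \eqref{eq:BS} shows that there are $\OO(1/h)$ levels
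in $I$ and that they are at least $h/C$ apart.

\smallsection{Step 2: The DOS as an ordinary trace}
On $L^2(\RR;\CC^q)$ let $\widetilde U_1=(e^{ix})^\w J$ and
$\widetilde U_2=(e^{i\xi})^\w K$. These unitaries satisfy the same
commutation relation as $U_1,U_2$, and substituting them in \eqref{eq:H}
gives $P$. So for a polynomial $f$, the blocks of $f(H)$ and $f(P)$ are
the same linear combinations of the monomials $U_1^jU_2^l$ and
$\widetilde U_1^j\widetilde U_2^l$, respectively.

Every diagonal entry of $U_1^jU_2^l$ equals $\delta_{j0}\delta_{l0}$.
The substitution $U_j\mapsto U_j^*$ preserves the commutation relation
and the constant term, and on the honeycomb lattice it exchanges the two
diagonal blocks of $f(H)$. Hence $\rho$ is the spectral measure of $H$
at every vertex.

Let $\Gamma=\frac{2\pi}q\ZZ^2$, and let $\chi_1\in C_c^\infty(\RR^2)$
have $\Gamma$-translates that sum to one. Then
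\[
\tr\left(\chi_1^\w\widetilde U_1^j\widetilde U_2^l\right)
=e^{-ihjl/2}\,\frac{\tr(J^jK^l)}{2\pi h}
\int\chi_1e^{i(jx+l\xi)}\,dx\,d\xi=\frac{\delta_{j0}\delta_{l0}}m .
\]
Indeed, $\tr(J^jK^l)=0$ unless $q$ divides $j$ and $l$, and in that case
the integral is $(2\pi/q)^2\delta_{j0}\delta_{l0}$. Consequently
$|W|\int f\,d\rho=m\tr(\chi_1^\w f(P))$ for polynomials, and so for all
continuous $f$.

On the square lattice choose $\chi=\chi_1$ with $\tilde k$ as the only
well in its support. On the honeycomb lattice the group of maps
$k\mapsto\pm k+\gamma$, $\gamma\in\Gamma$, acts simply transitively on
$\mathcal D$. Take a nonnegative function in $C_c^\infty$ that vanishes
near $\mathcal D\setminus\{\tilde k\}$ and whose images under this group
have no common zero. Divide it by the sum of these images, call the
result $\chi$, and use $\chi_1(k)=\chi(k)+\chi(-k)$. The two summands
give equal traces. To see this, note that $u_j(x)\mapsto u_{-j}(-x)$
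conjugates $\widetilde U_1,\widetilde U_2$ to their adjoints. Followed by
the exchange of the two blocks, it commutes with $P$ and conjugates
$\chi^\w$ to $\chi(-\,\cdot)^\w$.

In both cases $\chi=1$ near $\tilde k$, its support contains no other
well, and
\begin{equation}\label{eq:exact}
\int f\,d\rho=m\tr(\chi^\w f(P)).
\end{equation}

\smallsection{Step 3: Reduction to one well}
Take $\chi_0\in C_c^\infty$ equal to one near $\tilde k$ and supported
in an open set where $a=a_0$ and $\chi=1$. Choose $\delta$ so small that
the eigenvalues of $a$ on $\supp(\chi-\chi_0)$, and of $a_0$ on
$\supp(1-\chi_0)$, are at distance at least $3\delta$ from $E_*$. Fix
$g\in C_c^\infty((E_*-2\delta,E_*+2\delta))$ equal to one on $I$.

Up to $\OO(h^\infty)$ in trace norm, $P_0\chi_0^\w-\chi_0^\w P$ has a
symbol supported in $\supp\nabla\chi_0$. By ellipticity, the operators
$X=g(P_0)\chi_0^\w$ and $Y=\chi_0^\w g(P)$ therefore satisfy
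\[
\|P_0X-XP\|_1+\|P_0Y-YP\|_1=\OO(h^\infty).
\]
Duhamel's formula gives
$\|e^{itP_0}T-Te^{itP}\|_1\le|t|\,\|P_0T-TP\|_1$. For $f$ supported in a
fixed interval, Cauchy--Schwarz and Plancherel give
\begin{equation}\label{eq:fourier}
\int|t|^j|\widehat f(t)|\,dt\le C\|f\|_{C^{j+1}} .
\end{equation}
Hence $\|f(P_0)T-Tf(P)\|_1\le C\|f\|_{C^2}\|P_0T-TP\|_1$, and likewise
for $g$.

Let $f\in C_c^2(I)$, and write $\equiv$ for equality up to
$\OO(\|f\|_{C^2}h^\infty)$ in trace norm. Since $fg=f$,
\[
f(P_0)\chi_0^\w=f(P_0)X\equiv Xf(P)=g(P_0)Yf(P)
\equiv Yg(P)f(P)=\chi_0^\w f(P).
\]
Ellipticity also gives $(\chi-\chi_0)^\w f(P)\equiv0$ and
$f(P_0)(1-\chi_0)^\w\equiv0$, the latter because $f(P_0)$ has rank
$\OO(1/h)$. Thus $\chi^\w f(P)\equiv f(P_0)$, and \eqref{eq:exact}
becomes
\begin{equation}\label{eq:C2}
\int f\,d\rho=m\sum_nf(z_n)+\OO(\|f\|_{C^2}h^\infty).
\end{equation}

\smallsection{Step 4: Spectral gaps}
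We show that no spectrum can hide in the error term, using an inequality
of Nikolskii type. Let $Q$ be a real polynomial of degree at most
$L\ge1$. Each row of the Hermitian matrix $Q(H)$ has $\OO(L^2)$ nonzero
entries, and by Step 2 its $\ell^2$ norm is $\|Q\|_{L^2(\rho)}$.
Cauchy--Schwarz and Schur's test give
$\|Q(H)\|\le CL\|Q\|_{L^2(\rho)}$. By Jackson's theorem, every real
$f\in C^2$ lies within $CL^{-2}\|f\|_{C^2}$ of such a polynomial on
$[-1,1]\supset\Sigma(H)$. Therefore
\begin{equation}\label{eq:nik}
\|f(H)\|\le CL\|f\|_{L^2(\rho)}+CL^{-1}\|f\|_{C^2}.
\end{equation}

Fix $j\ge1$, and suppose that $E\in\Sigma(H)\cap I$ is farther than $h^j$
from every $z_n$. Take a bump function $0\le f\le1$ supported within $h^j$
of $E$, with $f(E)=1$ and $\|f\|_{C^2}=\OO(h^{-2j})$. By \eqref{eq:C2},
$\|f\|^2_{L^2(\rho)}\le\int f\,d\rho=\OO(h^\infty)$. With
$L=\lceil h^{-2j-1}\rceil$, \eqref{eq:nik} gives
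$1\le\|f(H)\|=\OO(h)$, which is false for small $h$.

So $\Sigma(H)\cap I$ lies within $\epsilon=\OO(h^\infty)$ of the levels.
Applying \eqref{eq:C2} to a cutoff at scale $h$ that isolates $B_n$ gives
$\rho(B_n)=m+\OO(h^\infty)$. A function $f\in C_c^\alpha(I)$ varies by
$\OO(\|f\|_{C^\alpha}h^\infty)$ on each band. Summing over the
$\OO(1/h)$ bands proves \eqref{eq:TF}, and with it (b).

\smallsection{Step 5: Disorder}
Assume first that $\EE V=0$, and put $\varphi(t)=\int e^{itE}d\rho(E)$.
Every diagonal entry of $e^{isH}$ is $\varphi(s)$, so independence gives
$\EE(Ve^{isH}V)=\Var(V)\varphi(s)\operatorname{Id}$. Expand
$e^{it(H+\lambda V)}$ to second order by Duhamel's formula. The linear
term has mean zero, and we obtain
\[
\int e^{itE}d\rho_\lambda=\varphi(t)
-\lambda^2\Var(V)\int_0^t(t-s)\varphi(s)\varphi(t-s)\,ds
+\OO(\lambda^3|t|^3).
\]
By the symmetry $s\leftrightarrow t-s$, the factor $t-s$ may be replaced
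by $t/2$. For $f(E)=e^{itE}$ we have
\[
\frac{f'(E)-f'(E')}{E-E'}=-t\int_0^te^{isE}e^{i(t-s)E'}\,ds .
\]
Fourier inversion and \eqref{eq:fourier} now give, for $f\in C_c^4$,
\begin{equation}\label{eq:second}
\begin{split}
\int f\,d\rho_\lambda={}&\int f(E+\lambda\EE V)\,d\rho(E)
+\frac{\lambda^2\Var(V)}2\iint\frac{f'(E)-f'(E')}{E-E'}\,d\rho(E)\,d\rho(E')\\
&+\OO(\lambda^3\|f\|_{C^4}).
\end{split}
\end{equation}
This formula also holds when $\EE V\neq0$. Apply the centred case to
$V-\EE V$ and $f(\cdot+\lambda\EE V)$. Removing the shift from the
variance term then costs only $\OO(\lambda^3\|f\|_{C^3})$.

The first integral in \eqref{eq:second} is given by \eqref{eq:TF}. The
integrand of the second is bounded and Lipschitz, with constants
$\OO(\|f\|_{C^3})$. By (b), we may replace $\rho$ on each band by
$m\delta_{z_n}$, at a cost of $\OO(\|f\|_{C^3}h^\infty)$. The diagonal
$E=E'$ then contributes $m^2\sum_nf''(z_n)$. Since the bands are $h/C$
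apart, the rest contributes $2m\sum_ng_nf'(z_n)$ up to the same error.
This is \eqref{eq:random}.
\end{proof}

\end{document}
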